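\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PT}{\mathcal{PT}}

\begin{document}

\title{A conserved pair number for the modes of $\PT$-symmetric multimode waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of $\PT$-symmetric waveguides indicate that the guided modes of orders $2m-1$ and $2m$ merge as gain and loss increase. We derive this pairing nonperturbatively for the Gaussian waveguide, at every depth and width, and for a family of profiles that includes $\sech^2x$. Every mode with a real propagation constant carries a conserved integer, which counts complex zeros of its field. This integer equals $m$ for the modes $2m-1$ and $2m$, so modes from different pairs can never coalesce while they are real. In the Gaussian waveguide we prove that every mode, except possibly the highest one, stays guided until it reaches an exceptional point of its own pair. When the number of modes is odd, we give an explicit range of depths in which the missing partner emerges from the continuum. Such a partner does not always exist: in a weak waveguide the only mode is lost at cutoff, without any exceptional point.
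\end{abstract}

\maketitle

\section{INTRODUCTION}

A Schr\"odinger operator whose potential obeys $V^*(-x)=V(x)$ is parity-time ($\PT$) symmetric, and its eigenvalues can be real although it is not Hermitian \cite{BB}. As the imaginary part of $V$ grows, real eigenvalues collide at exceptional points (EPs), where they may become complex. Symmetry alone does not say which eigenvalues collide.

The transition has been observed in coupled optical waveguides \cite{Guo,Ruter}. For multimode waveguides, Huang, Ye and Chen \cite{HYC} computed the spectrum of a Gaussian profile and concluded that the modes $2m-1$ and $2m$ form a pair and coalesce. They also concluded that an unpaired highest mode always receives a new partner. Their evidence is numerical, supported by first-order perturbation theory. Related computations are in Refs.~\cite{VK,Ahmed5}. The rule is not universal. In the solvable Scarf~II potential $V_1\sech^2x+iV_2\sech x\tanh x$, the decay rates of the original modes keep a constant spacing, so these modes never meet one another \cite{Ahmed,AhmedCross}.

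The closest rigorous results concern polynomial potentials. Eremenko and Gabrielov \cite{EG} proved that the real spectrum of the $\PT$-symmetric cubic family consists of disjoint curves, labeled by the number of zeros of the eigenfunction off the symmetry axis; see also Ref.~\cite{GG}. We borrow their idea of labeling by complex zeros. Their proof uses the finiteness of the number of Stokes sectors, and their spectrum is purely discrete. Neither property holds for a waveguide. The winding of the phase along the real axis has been studied in Ref.~\cite{SB}. We know of no proof of the pairing rule for a smooth localized waveguide.

In this paper we give such a proof, for an arbitrary strength of gain and loss. We assume that the imaginary part of the potential is proportional to the derivative of the real part, as it is in the model of Ref.~\cite{HYC}. This structure produces a curve in the complex plane that zeros of the field cannot cross, and hence a conserved \emph{pair number} (Theorem~\ref{T1}). We then show that the modes do reach EPs, instead of escaping into the continuum (Theorem~\ref{T2}). Finally, we prove the rule for an odd number of modes in an explicit range of depths, and disprove it for weak waveguides (Theorem~\ref{T3}).

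\section{MODEL}

The beam obeys $iq_z=-\frac12q_{xx}-V(x)q$, and the waveguide of Ref.~\cite{HYC} is $V=p\,e^{-x^2/d^2}(1+i\alpha x)$. Setting $q=w(x)e^{ibz}$ and measuring $x$ in units of $d$ gives
\begin{equation}\label{ode}
w''=Qw,\qquad Q=\kappa^2-Au+iBu',
\end{equation}
with $u=e^{-x^2}$, $\kappa^2=2bd^2$, depth $A=2pd^2$ and gain-loss strength $B=\alpha pd^3$. More generally, we allow
\begin{equation}\label{class}
u(x)=e^{-\gamma x^2}\prod_{k=1}^K\sech^{s_k}(x/d_k).
\end{equation}
Here either $K=0$ and $\gamma=1$ (the Gaussian), or $K\ge1$, $\gamma\ge0$, $0<d_1<\dots<d_K$, all $s_k>0$ and $s_1\ge2$. Unless stated otherwise, $\kappa\ge0$, $A>0$ and $B\ge0$.

Let $f$ be the solution with $f\sim e^{-\kappa x}$ as $x\to+\infty$. Since $u$ decays exponentially, $f$ is analytic in the parameters, including at $\kappa=0$. For any solution $y$ put
\begin{equation}
D[y]=\Re(\bar yy')\big|_{x=0},\qquad D(\kappa,A,B)=D[f].
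\end{equation}
The function $\overline{f(-x)}$ also solves Eq.~\eqref{ode}, and its Wronskian with $f$ is $\pm2D$. We therefore call the zeros of $D$ \emph{real modes}. They are \emph{guided} if $\kappa>0$ and \emph{at cutoff} if $\kappa=0$. Eigenspaces are one-dimensional, so a multiple zero at $\kappa>0$ is a Jordan block, that is, an EP.

For $B=0$ write $f=r\cos\varphi$ and $f'=r\sin\varphi$, with $\varphi(\infty)=-\arctan\kappa$. By Sturm theory, $\varphi_0=\varphi(0)$ satisfies $\partial_A\varphi_0>0$ and $\partial_\kappa\varphi_0<0$. We have $D=r^2\sin\varphi_0\cos\varphi_0$, and \emph{mode $n$} is the solution with $\varphi_0=(n-1)\pi/2$. It is guided when $A$ exceeds its cutoff depth $A_n$. We denote by $N$ the number of guided modes at $B=0$.

We continue all solutions to complex $\zeta=x+it$ and use Green's identity \cite{Hille},
\begin{equation}\label{green}
d(\bar yy')=|y'|^2\,d\bar\zeta+Q|y|^2\,d\zeta .
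\end{equation}
For $B>0$ it shows that $\Im(\bar yy')$ decreases along the positive real axis. In particular,
\begin{equation}\label{current}
j(x)=\Im(\bar ff')=B\int_x^\infty|u'|\,|f|^2dx>0\qquad(x\ge0).
\end{equation}
Thus $f$ has no zeros on $x\ge0$, and its phase $\theta(x)$, normalized by $\theta(\infty)=0$, is increasing. We call $\Theta=-\theta(0)>0$ the \emph{total phase}.

\section{MODE PAIRS}

Put $t_*=\infty$ for the Gaussian and $t_*=\pi d_1/2$ otherwise. Define
\[
L=-\frac{u'}{u}=2\gamma\zeta+\sum_k\frac{s_k}{d_k}\tanh\frac{\zeta}{d_k},
\qquad \sigma=-\Im\ln u ,
\]
with $\sigma=0$ on the real axis. For $x>0$ and $0<t<t_*$ we have $\sigma_t=\Re L>0$ and $\sigma_x=\Im L>0$. Also $\sigma\ge\pi$ at $t=t_*$, because $s_1\ge2$. Hence each level curve $\Gamma_\sigma$, $0<\sigma\le\pi$, is the graph of a nonincreasing function $t(x)$ on $x>0$, strictly decreasing if $\sigma<\pi$.

Let $\Omega$ be the open region in $x>0$ between the real axis and $\Gamma_\pi$. For the Gaussian it is the part of the first quadrant under the hyperbola $2xt=\pi$. For $B>0$ and $D\ge0$ we define the \emph{pair number}
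\begin{equation}
m=1+\#\{\text{zeros of $f$ in }\Omega\}.
\end{equation}

\begin{theorem}\label{T1}
For every profile \eqref{class}, the pair number is finite and extends to a locally constant function on the set $\{(\kappa,A,B):D\ge0\}$, including $B=0$. Modes $2m-1$ and $2m$ both have pair number $m$. Hence no connected family of real modes contains modes from two different pairs. In particular, the real continuations of modes $2m$ and $2m+1$ never meet.
\end{theorem}

We first show that zeros cannot enter or leave $\Omega$. We then evaluate their number at cutoff.

\subsection{Conservation of the pair number}

\begin{lemma}\label{L1}
Let $B>0$. There are $\epsilon,R>0$, uniform on compact sets of parameters with $\kappa\ge0$, $A\ge0$, $B>0$, such that:

(a) $f$ has no zeros on $\Gamma_\pi$, and none in $\overline\Omega$ with $x\ge R$;

(b) every nontrivial solution $y$ that vanishes at a point of $\overline\Omega$ with $0<x\le\epsilon$ has $D[y]<0$.
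\end{lemma}

\begin{proof}
(a) Along $\Gamma_\sigma$ we have $e^{i\sigma}u=|u|$, so $e^{i\sigma}iB\,du$ is purely imaginary. The gain and loss therefore drop out of the derivative of $H_\sigma=-\Re(e^{i\sigma}\bar yy')$. Equation \eqref{green} gives
\begin{equation}\label{H}
dH_\sigma=-(\cos\sigma\,dx+\sin\sigma\,dt)|y'|^2
+\big[A|u|\,dx-\kappa^2(\cos\sigma\,dx-\sin\sigma\,dt)\big]|y|^2 .
\end{equation}
For $\sigma=\pi$ and $y=f$, the function $H_\pi=\Re(\bar ff')$ increases strictly with $x$ and tends to zero. It is thus negative, and $f\ne0$ on $\Gamma_\pi$. For large $x$, $\Omega$ lies in a horizontal strip in which $fe^{\kappa\zeta}\to1$ uniformly.

(b) On the imaginary axis below $it_*$, $Q$ is real, so $\Re(\bar yy')=D[y]$ there by Eq.~\eqref{green}. Suppose that $y(x_0+it_0)=0$ and $y'(x_0+it_0)=1$, with $t_0$ in a compact subset of $[0,t_*)$. Taylor expansion gives $D[y]=-x_0+O(x_0^3)$, which is negative for small $x_0>0$.

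It remains to treat the upper end of $\Omega$. Consider a path that starts on the imaginary axis at a point where $Q>0$, and let $k=\sqrt Q$ be positive at that point. From Eq.~\eqref{green} and $2|yy'/k|\le|y|^2+|y'/k|^2$ we get
\begin{equation}\label{cross}
d\Re\frac{\bar yy'}{k}\ \ge\
\Big[\Re(k\,d\zeta)-\frac{|dQ|}{4|Q|}\Big]\Big(|y|^2+\Big|\frac{y'}{k}\Big|^2\Big).
\end{equation}
If the first bracket is positive, a solution with $D[y]\ge0$ cannot vanish on the path beyond its starting point. We exhibit such paths, each followed until $\sigma=\pi$. Note that $Q=\kappa^2-u(A+iBL)$.

For the Gaussian take $\zeta=iT+\rho e^{i\pi/4}$, where $0\le\rho=O(1/T)$. As $T\to\infty$,
\[
Q=2BT|u|e^{-i\sigma}(1+o(1)),\qquad |u|\ge e^{T^2},\qquad Q'/Q=O(T).
\]
Moreover $\arg(k\,d\zeta)=\pi/4-\sigma/2+o(1)$, so the bracket is positive for large $T$.

For $K\ge1$ take the arcs $\zeta=it_*-i\rho e^{i\omega}$ with $\omega$ increasing from $0$. As $\rho\to0$ we have $\sigma=s_1\omega+O(\rho)$ and, for some $C>0$,
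\[
Q=CB\rho^{-s_1-1}e^{-i(s_1+1)\omega}(1+o(1)),\qquad Q'/Q=O(1/\rho).
\]
Here $\arg(k\,d\zeta)=-(s_1-1)\omega/2+o(1)$ stays away from $\pm\pi/2$, since $\omega\le\pi/s_1+o(1)$. The bracket is positive for small $\rho$ because $|k|\gg1/\rho$.

In both cases the paths cover the upper end of $\overline\Omega$.
\end{proof}

Now let $B>0$ and $D\ge0$. By Lemma~\ref{L1} and Eq.~\eqref{current}, all zeros of $f$ in $\Omega$ lie in the bounded region $\Omega\cap\{\epsilon<x<R\}$, and none lies on its boundary. By the argument principle, $m$ is finite and locally constant.

\subsection{The total phase at cutoff}

\begin{lemma}\label{L2}
A cutoff mode with $B>0$ and pair number $m$ satisfies
\begin{equation}\label{window}
\big(m-\tfrac54\big)\pi<\Theta<\big(m-\tfrac14\big)\pi,
\qquad \partial_\kappa D=-\cos2\Theta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} For $\kappa=0$ and $\pi/2\le\sigma\le\pi$, Eq.~\eqref{H} shows that $H_\sigma$ increases strictly along $\Gamma_\sigma$. For $y=f$ it tends to zero. So all $m-1$ zeros of $f$ lie in the part $\Omega'$ of $\Omega$ below $\Gamma_{\pi/2}$.

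Any solution behaves as $y=a_0+a_1\zeta+o(1)$ for $x\to\infty$ in $\overline\Omega$, with exponentially small errors. With $J[y]=\Im(\bar a_0a_1)$ we have
\[
\Im(\bar yy')=J[y]-|a_1|^2t+o(1).
\]
This quantity decreases along the real axis. It equals $H_{\pi/2}$ on $\Gamma_{\pi/2}$, where it increases. Two facts follow, also for $A=0$.

(i) If $\Im(\bar yy')<0$ at $x=0$, then $J[y]<0$. Moreover $\Im(\bar yy')<0$ on the positive real axis, on $\Gamma_{\pi/2}$, and for large $x$ in $\overline\Omega$.

(ii) If a nontrivial solution $y$ vanishes on $\Gamma_{\pi/2}$, then $J[y]>0$.

\emph{Step 2. A solution $v$ with $\Re(\bar vv')>0>\Im(\bar vv')$ at $x=0$ has no zeros in $\Omega'$.} Keep $B$ and the initial data fixed, and lower $A$ to $0$. By (i) and Lemma~\ref{L1}(b), the number of zeros in $\Omega'$ does not change.

At $A=0$ we have $Q=-iBLu$. Along the real axis, $d\Re(\bar vv')=|v'|^2dx$. Along vertical lines, $d\Re(\bar vv')=B\Re(Lu)|v|^2dt$. In $\Omega'$ both $\arg L$ and $\sigma$ lie in $(0,\pi/2)$, so $\Re(Lu)>0$. Hence $\Re(\bar vv')>0$ throughout $\Omega'$.

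\emph{Step 3.} Let $w=e^{i\Theta}f$, and let $\vartheta=\theta+\Theta$ be its phase on the real axis. Let $G$ be the meromorphic function with $G'=w^{-2}$ and $G(0)=0$. Its poles are simple and lie at the zeros of $f$. Each $y_c=(G-c)w$ solves Eq.~\eqref{ode}, and
\begin{equation}\label{yc}
\bar y_cy_c'=\bar ww'\,|G-c|^2+\overline{(G-c)}\,\bar w/w .
\end{equation}
At $x=0$ the real part is $D[y_c]=-\Re c$, and the imaginary part is $j(0)|c|^2+\Im c$. At infinity, $e^{2i\Theta}G=\zeta+C+o(1)$ for some constant $C$, so $J[y_c]=\Im(e^{2i\Theta}c-C)$.

Choose a small $c_0$ in the open third quadrant such that $y_{c_0}$ satisfies the hypothesis of Step~2. Follow $\chi=\arg(G-c_0)$ from $\chi(0)\in(0,\pi/2)$ to $x=\epsilon$, and then counterclockwise around $\Omega'\cap\{\epsilon<x<R\}$, with $R$ large. The function $G-c_0$ has no zeros and $m-1$ poles inside, so the circuit changes $\chi$ by $-2\pi(m-1)$. We examine the four sides.

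On the real axis, (i) and Eqs.~\eqref{current} and \eqref{yc} give $\sin(\chi+2\vartheta)>0$. Thus $0<\chi+2\vartheta<\pi$ there, and $\vartheta\to\Theta$ as $x\to\infty$.

On the side $x=R$ we have $\Im[e^{2i\Theta}(G-c_0)]=t-J[y_{c_0}]+o(1)>0$. At a point $\zeta\in\Gamma_{\pi/2}$ the solution $y_{G(\zeta)}$ vanishes, so (i) and (ii) give
\[
\Im[e^{2i\Theta}(G(\zeta)-c_0)]=J[y_{G(\zeta)}]-J[y_{c_0}]>0 .
\]
Therefore $0<\chi+2\Theta<\pi$ on both of these sides.

For $0<x\le\epsilon$, Lemma~\ref{L1}(b) applied to $y_{G(\zeta)}$ gives $\Re G(\zeta)>0$, and so $\Re(G-c_0)>0$. Hence $|\chi|<\pi/2$ at the start of the circuit, and $|\chi+2\pi(m-1)|<\pi/2$ on the closing side $x=\epsilon$.

At the upper left corner the last two bounds hold together. Subtracting them gives $-\pi/2<2\Theta-2\pi(m-1)<3\pi/2$, which is the first claim.

\emph{Step 4.} At $\kappa=0$, $g=\partial_\kappa f$ solves Eq.~\eqref{ode} and behaves as $-x$. Hence $fg'-f'g=-1$. Since $f'(0)/f(0)$ is imaginary, at $x=0$ we find
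\[
\partial_\kappa D=\Re(\bar gf'+\bar fg')=-\Re(\bar f/f)=-\cos2\Theta. \qedhere
\]
\end{proof}

\subsection{The conservative limit}

At $B=0$, the set $D\ge0$ is the disjoint union of the connected sets
\[
P_m=\{(\kappa,A):(m-1)\pi\le\varphi_0\le(m-\tfrac12)\pi\}.
\]
The two edges of $P_m$ are the modes $2m-1$ and $2m$, and $\partial_AD\ne0$ on them. So every point of $P_m$ has a neighborhood whose intersection with $\{D\ge0,\ B>0\}$ is nonempty and connected. The pair number therefore extends continuously to $P_m$ and is constant on it.

To find this constant, take $\kappa=0$ and $A=A_{2m}$. By the implicit function theorem there are cutoff modes nearby with small $B>0$. Consider
\[
\Phi=\pi/2-\arg(f'+if)\big|_{x=0},
\]
with the argument continued from its value $\pi/2$ at $x=\infty$. Since $j\ge0$, the function $f'+if$ never vanishes, and $\Phi$ is continuous for $B\ge0$. It equals $\varphi_0$ at $B=0$, and it equals $\Theta$ on cutoff modes with $B>0$. The nearby cutoff modes thus have $\Theta$ close to $(m-\frac12)\pi$. By Lemma~\ref{L2} their pair number is $m$. This proves Theorem~\ref{T1}. \qed

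\section{COALESCENCE OF THE MODE PAIRS}

Theorem~\ref{T1} says which collisions are allowed, but a mode could still be lost at cutoff before it collides. Fix $A$. We say that mode $n$ \emph{ends at an EP} if it remains a simple real guided mode for $B$ below some finite value, and tends to an EP at that value. By Theorem~\ref{T1}, this EP has pair number $\lceil n/2\rceil$. We say that pair $m$ is \emph{closed} if modes $2m-1$ and $2m$ each end at an EP and are the two ends of one arc of real guided modes in the $(\kappa,B)$ plane.

For the Gaussian we use the semiclassical number of modes,
\begin{equation}
\nu=\frac1\pi\int_{-\infty}^\infty\sqrt{Au}\,dx=\sqrt{2A/\pi}=2d\sqrt{p/\pi}.
\end{equation}

\begin{theorem}\label{T2}
(a) For every profile \eqref{class}, pair $m$ is closed if $N\ge4m$.

(b) For the Gaussian, if $\nu\ge n+\frac4{15}$, then mode $n$ is guided at $B=0$ and ends at an EP. If in addition $n=2m$, pair $m$ is closed.

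(c) For the Gaussian, at every $p$ and $d$, all modes $n<N$ end at an EP, and all pairs with $2m<N$ are closed.
\end{theorem}

The proof needs three estimates.

\begin{lemma}\label{L3}
Every real mode has $\kappa^2<A$. For $A$ in a bounded set, $D<0$ for all $\kappa\ge0$ once $B$ is large enough.
\end{lemma}

\begin{proof}
By Eq.~\eqref{green},
\begin{equation}\label{Dint}
-D=\int_0^\infty\big[|f'|^2+(\kappa^2-Au)|f|^2\big]dx .
\end{equation}
So $D\ge0$ implies $\kappa^2<A$. Rescale $f$ so that $\int_0^\infty u|f|^2=1$. Then $D\ge0$ also implies $\int_0^\infty|f'|^2\le A$.

Fix $\delta>0$. Since $L$ increases on the real axis, Eq.~\eqref{current} gives $|ff'|\ge BL(\delta)\int_\delta^\infty u|f|^2$ on $[0,\delta]$. But $\int_0^\delta\sqrt u\,|ff'|\le\sqrt A$, so $\int_\delta^\infty u|f|^2=O(1/B)$. Hence $f=o(1)$ at some point of $[\delta,2\delta]$ as $B\to\infty$, and $|f|^2\le2A\delta+o(1)$ on $[0,\delta]$. The normalization now gives $1\le2A\delta^2+o(1)$, which is false for small $\delta$.
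\end{proof}

Let $j_0=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$.

\begin{lemma}\label{L4}
For the Gaussian, every cutoff mode with $B>0$ has $\Theta>\frac12(\pi\nu-j_0)$. Also, $\nu\ge n$ implies $N\ge n$.
\end{lemma}

\begin{proof}
Consider $f''+Uf=0$ with $f(\infty)=1$ and $U=(A+\mu x)e^{-x^2}$, where $\Im\mu\ge0$. The waveguide corresponds to $\mu=2iB$. Define
\[
\psi(\mu)=\pi-\arg\Big[f'+\Big(\frac{\mu}{4A}+i\sqrt A\Big)f\Big]_{x=0},
\]
with the argument continued from $x=\infty$, where it lies in $(0,\pi)$. As in Eq.~\eqref{current}, $\Im(\bar ff')\ge0$, so the bracket never vanishes. For $\Im\mu>0$,
\[
\psi=\Theta+\pi-\arg\big[f'(0)/f(0)+\mu/4A+i\sqrt A\,\big]>0 .
\]
Thus $\psi$ is a positive harmonic function in the upper half-plane, continuous up to the real axis. It is therefore at least the Poisson integral of its boundary values. At a cutoff mode, $\psi=\Theta+\pi/2$.

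For real $\mu$ the equation is real, and we use a classical Liouville--Sturm comparison (cf.\ Ref.~\cite{Makai}). On the interval where $U>0$, put
\[
\ell=\frac{U'}{U},\qquad
\xi(x)=\int_x^\infty\sqrt{\max(U,0)}\,dx,\qquad
\cot\Psi=-\frac{f'/f+\ell/4}{\sqrt U}.
\]
Near the right end of this interval $f>0$, and we take $\Psi\in(0,\pi)$ there. Then $\Psi(0)=\psi$. Differentiation gives
\[
\frac{d\Psi}{d\xi}=1+\frac{\ell^2-4\ell'}{16\,U}\sin^2\Psi\ \ge1,
\]
because $\ell'<0$. So $\Psi-\xi$ increases toward $x=0$, and $\psi\ge\xi(0)$ for all real $\mu$.

For $\mu\ge0$ we can do better. To the right of the last zero of $f$, the function $h=f'/(f\sqrt U)$ is positive, and $h=O(\xi)$ as $x\to\infty$. Concavity of $\ln U$ gives $-\ell/(2\sqrt U)\le1/\xi$, so
\[
\frac{dh}{d\xi}=1+h^2+\frac{\ell h}{2\sqrt U}\ \ge\ 1+h^2-\frac h\xi .
\]
The function $h_0=J_1(\xi)/J_0(\xi)$ satisfies this with equality. Hence $[\xi(h-h_0)]_\xi\ge(h+h_0)\,\xi(h-h_0)$, and $h\ge h_0$.

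If $f$ has a zero in $x\ge0$, its last zero therefore has $\xi\le j_0$, and $\Psi=\pi$ there. If not, then $\xi(0)<j_0$ and $\psi\ge\pi/2+\arctan h_0(\xi(0))$. The function $\arctan h_0-\xi$ decreases on $(0,j_0)$ to the value $\pi/2-j_0$. In both cases
\begin{equation}\label{bdry}
\psi\ge\xi(0)+\pi-j_0\qquad(\mu\ge0).
\end{equation}
At $\mu=0$ we have $\xi(0)=\pi\nu/2$, and mode $n$ is guided exactly when $\psi>n\pi/2$. This gives the second claim.

For each $x$, $\Re\sqrt{A+\mu x}$ is the Poisson integral of its boundary values. Seen from $\mu=2iB$, the half-line $\mu\ge0$ has Poisson weight $1/2$. Therefore
\[
\Theta+\frac\pi2\ \ge\ \int_0^\infty\Re\sqrt{A+2iBx}\;e^{-x^2/2}dx+\frac{\pi-j_0}2
\ >\ \frac{\pi\nu}2+\frac{\pi-j_0}2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{L5}
For the Gaussian, $\nu>n+\frac4{15}$ at $A=A_{n+1}$, for every $n\ge1$.
\end{lemma}

\begin{proof}
At this depth, with $B=\kappa=0$, $f$ is bounded and has $n$ zeros on the real line. So $Y=e^{x^2/4}f'$ has at least $n-1$ zeros and vanishes at both ends. Put $X=x^2$ and $\tau=\sqrt{\pi/2}\int_0^xe^{-s^2/2}ds\in(-\pi/2,\pi/2)$. Then
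\[
-Y_{\tau\tau}+WY=\nu^2Y,\qquad
W=\frac{2+3X}{2\pi}e^X=\frac5{4\pi}(1+X)e^X-\frac1{4\pi}(1-X)e^X .
\]
We claim that
\begin{equation}\label{sec}
\sec^2\tau\le(1+X)e^X .
\end{equation}
It suffices to take $x\ge0$. For $X\le1$ we have $1-e^{-X}\ge(\pi/2-1)X$, that is, $1+\frac\pi2Xe^X\le(1+X)e^X$. This says that $\arctan(\sqrt{\pi/2}\,xe^{X/2})-\tau$ has a nonnegative derivative. Hence $\tan^2\tau\le\frac\pi2Xe^X$, and Eq.~\eqref{sec} follows.

For $X\ge1$ put $E=e^{-X/2}/\sqrt{1+X}$, so that $E^2<0.19$. Birnbaum's inequality \cite{Birnbaum} states that $\int_x^\infty e^{-s^2/2}ds\ge2e^{-X/2}/(x+\sqrt{X+4})$. By Cauchy--Schwarz, $x+\sqrt{X+4}\le4\sqrt{(1+X)/3}$. Thus $\pi/2-\tau\ge\sqrt{3\pi/8}\,E>1.08E$, and $\cos\tau\ge\sin(1.08E)\ge E$. This proves Eq.~\eqref{sec}.

Since $(1-X)e^X\le1$, we obtain $W\ge0.39\sec^2\tau-0.08$. The P\"oschl--Teller operator $-\partial_\tau^2+1.3\times0.3\sec^2\tau$ has the eigenvalues $(n+0.3)^2$, $n\ge1$ \cite{PT}. As $Y$ has at least $n$ nodal intervals, the min-max principle gives
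\[
\nu^2\ge(n+0.3)^2-0.08>(n+\tfrac4{15})^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Continue mode $n$ in $B$ for as long as it is a simple zero of $D$ with $\kappa>0$. By Lemma~\ref{L3} this stops at a finite $B$. The zeros of $D$ in $\kappa$ are isolated, so the mode has a limit there. The limit is an EP or a cutoff mode, and its pair number is $\lceil n/2\rceil$.

Suppose that mode $2m$ is guided at $B=0$ and that no cutoff mode has pair number $m$. Then pair $m$ is closed. Indeed, both modes end at an EP by the above. Since $D$ is real analytic, Lemma~\ref{L3} shows that the curves across which it changes sign form a finite graph in the quadrant $\kappa,B\ge0$. Every interior vertex has even degree, and exactly one edge leaves mode $2m-1$. Following edges from there without repetition, we must reach the boundary of the quadrant at another point. That point has pair number $m$, so it is mode $2m$.

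(a) Let $y$ be the real solution with $\kappa=B=0$ and $y(\infty)=1$. If $N\ge4m$, it has at least $2m$ positive zeros. Let $x_1<x_2$ be two consecutive zeros, and let $f$ belong to $\kappa=0$ and $B>0$. Integrating the derivative of $yf'-y'f$ gives
\[
|y'(x_1)|f(x_1)+|y'(x_2)|f(x_2)+iB\int_{x_1}^{x_2}|u'y|\,f\,dx=0 .
\]
The same identity holds for the last zero $x_1$ and $x_2=\infty$, without the second term. If $\theta(x_2)-\theta(x_1)\le\pi/2$, the left side multiplied by $e^{-i\theta(x_1)}$ has a positive imaginary part, which is impossible. Summing over $2m$ intervals gives $\Theta>m\pi$. By Lemma~\ref{L2}, no cutoff mode has pair number $m$.

(b) Mode $n$ is guided by Lemma~\ref{L4}. Since $j_0/\pi-\frac12<\frac4{15}$, the same lemma gives $\Theta>(n-\frac12)\pi/2$ for every cutoff mode with $B>0$. For $n=2m$ this contradicts Eq.~\eqref{window}, so no cutoff mode has pair number $m$.

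For $n=2m-1$, a cutoff mode with pair number $m$ has $(m-\frac34)\pi<\Theta<(m-\frac14)\pi$. By Lemma~\ref{L2}, it therefore satisfies
\begin{equation}\label{sign}
\partial_\kappa D>0 .
\end{equation}
Mode $2m-1$ has $\partial_\kappa D<0$ at $B=0$, and keeps this sign while it is simple. It cannot tend to such a cutoff mode, so it ends at an EP.

(c) If $n<N$, then $A>A_{n+1}$, and Lemma~\ref{L5} gives $\nu>n+\frac4{15}$. Now apply (b).
\end{proof}

\section{WAVEGUIDES WITH AN ODD NUMBER OF MODES}

When $N$ is odd, the highest mode has no partner at $B=0$. Its fate depends on the depth of the waveguide.

\begin{theorem}\label{T3}
(a) For the Gaussian and every odd $N=2m-1$, the range of depths
\[
\tfrac\pi2\big(N+\tfrac4{15}\big)^2\le A<A_{N+1}
\]
is nonempty. In this range the waveguide has $N$ modes at $B=0$, and mode $N$ ends at an EP. A new real mode with the same pair number $m$ emerges from cutoff as $B$ increases.

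(b) For every profile \eqref{class} and all sufficiently small $A$, there is exactly one real guided mode for $0\le B<B_c$, and it is simple. It reaches cutoff at $B_c$, where
\begin{equation}\label{Bc}
B_c^2=A\,\frac{\int_0^\infty u\,dx}{\int_0^\infty u^2\,dx}+O(A^2).
\end{equation}
There is no real mode for $B>B_c$. In particular, no real partner appears and no EP occurs at a real propagation constant.
\end{theorem}

\begin{proof}
(a) The range is nonempty by Lemma~\ref{L5}, and Theorem~\ref{T2}(b) applies to mode $N$. The point $(\kappa,A)=(0,A)$ lies in $P_m$ and has $D>0$ at $B=0$. By Lemma~\ref{L3}, $D(0,A,B)<0$ for large $B$. Let $B_*$ be the first value past which $D(0,A,B)$ becomes negative. By Theorem~\ref{T1}, the cutoff mode at $B_*$ has pair number $m$, so it satisfies Eq.~\eqref{sign}. The implicit function theorem gives a branch
\[
\kappa(B)\simeq-D(0,A,B)/\partial_\kappa D
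\]
that starts at zero and is positive for $B$ slightly above $B_*$.

(b) The function $D$ is even in $B$, and $D=-\kappa$ at $A=B=0$. At $\kappa=0$, the logarithmic derivative $M=f'/f$ obeys $M(x)=\int_x^\infty(Au-iBu'+M^2)\,dx$. One iteration, starting from $M\simeq iBu$, gives
\[
D(0,A,B)=A\int_0^\infty u\,dx-B^2\int_0^\infty u^2dx+O\big((A+B^2)^2\big).
\]
Choose $\delta>0$ so that for $\kappa,A,B\le\delta$ we have $\partial_\kappa D<0$, and $D(0,A,B)$ is strictly decreasing in $B^2$. Real modes have $\kappa<\sqrt A$. For small $A$, this proves all the claims in the range $B\le\delta$.

Large $B$ is excluded by Lemma~\ref{L3}, uniformly in $A\le1$. On the remaining compact range of $B$, Eq.~\eqref{Dint} gives $D<0$ at $A=\kappa=0$. By continuity, there are no real modes there for small $A$.
\end{proof}

In the original variables, a weak Gaussian waveguide loses its mode at $\alpha\simeq2^{3/4}/(d^2\sqrt p)$. So the odd-mode rule of Ref.~\cite{HYC} fails even for the profile studied there. The single-mode example of that paper, $p=2$ and $d=0.8$, has $\nu\approx1.277>19/15$ and is covered by part (a).

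\section{CONCLUSION}

We have shown that the pairing of modes $2m-1$ and $2m$ follows from a conserved count of complex zeros, for all waveguides of the form \eqref{ode}--\eqref{class} and at any level of gain and loss. In the Gaussian waveguide, every mode below the highest one ends at an EP of its own pair. An unpaired highest mode may acquire a partner from the continuum, but in weak waveguides it disappears at cutoff instead.

Some questions remain open. We have not shown that the arc joining the two modes of a pair has only one fold, so additional real modes with the same pair number are not excluded. Nor have we ordered the thresholds of different pairs, or followed the eigenvalues once they are complex. Finally, the highest Gaussian mode is not decided when $\nu<N+\frac4{15}$, apart from the weak limit. This includes the third mode of the example $p=d=2$ of Ref.~\cite{HYC}, for which $\nu\approx3.19$.

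\end{document}
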